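\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Multiple Borsuk numbers in $3$-space]{Sharp bounds for multiple Borsuk numbers in Euclidean $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-fold Borsuk number $a_k(S)$ of a set $S$ is the least number of sets of smaller diameter that cover every point of $S$ at least $k$ times. Let $S\subset\R^3$ be a compact set of diameter one. We prove that $a_k(S)\le\lceil 7k/2\rceil$ unless $S$ contains the vertices of a regular tetrahedron of unit edge length, and that $a_k(S)\le\lceil 29k/10\rceil$ for $k\ge2$ unless it contains the vertices of a regular triangle of unit edge length. Both bounds are attained for every $k$, and the first one solves a problem of Hujter and L\'angi. We also bound $a_k(S)$ in terms of the shortest odd cycle of diameters, and characterize the compact sets in $\R^3$ with Borsuk number four.
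\end{abstract}

\maketitle

\section{Introduction}

Borsuk \cite{B33} asked whether every bounded set of positive diameter in $\R^n$ can be divided into $n+1$ parts of smaller diameter. The answer is affirmative for $n\le3$ (cf.\ \cite{E55}), and negative for large $n$ by a theorem of Kahn and Kalai \cite{KK93}. In the plane, the least number of parts, called the \emph{Borsuk number} $a(S)$ of $S$, was found for every set by Boltyanskii \cite{B70}. Hujter and L\'angi \cite{HL14} introduced the following version of this quantity, which was later studied in normed spaces in \cite{LN17}.

\begin{defn}
The \emph{$k$-fold Borsuk number} $a_k(S)$ of a bounded set $S$ of positive diameter is the least size of a family of sets of diameter less than $\diam S$, repetitions allowed, that covers each point of $S$ at least $k$ times. The \emph{fractional Borsuk number} of $S$ is $a_{frac}(S)=\inf_k a_k(S)/k$.
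\end{defn}

They determined $a_k(S)$ for all planar sets and for balls. In $\R^3$ we have $a_k(S)\le4k$, with equality for a regular tetrahedron. Their main result on this inequality, Theorem~5 of \cite{HL14}, says that a finite set whose diameter graph is triangle-free satisfies $a_k(S)<4k$ for some $k$. They asked if $a_{frac}(S)=4$ forces the diameter graph of a finite set to contain $K_4$, and verified this for sets of at most seven points. We are not aware of later progress on this question.

In Section~\ref{sec:bounds} we find the best possible bound for every $k$, both for triangle-free and for $K_4$-free diameter graphs, and without assuming that the set is finite. In Section~\ref{sec:four} we characterize the compact sets in $\R^3$ with Borsuk number four; for finite sets, a characterization was given by L\'opez-Campos, Oliveros and Ram\'irez Alfons\'in \cite{LOR23}. Both sections rely on a theorem that replaces a compact set by a finite graph in the projective plane, and we prove it in Section~\ref{sec:cover}. In Section~\ref{sec:remark} we describe what remains open.

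Since $a_k$ is unchanged by scaling and by taking the closure, throughout the paper $S\subset\R^3$ is a compact set of diameter one. Its \emph{diameter graph} $G_S$ has vertex set $S$, and joins the pairs of points at distance one. We write $\Sp$ for the unit sphere, and $G\to H$ if there is a graph homomorphism from $G$ to $H$. The \emph{$k$-fold chromatic number} $\chi_k(G)$ is the least size of a family of independent sets covering each vertex of $G$ at least $k$ times. Both $a_k$ and $\chi_k$ are subadditive in $k$, and $G\to H$ implies $\chi_k(G)\le\chi_k(H)$.

For finite sets, $a_k(S)=\chi_k(G_S)$. This fails for infinite sets: the diameter graph of a ball is bipartite. We use the following substitute. If $\cF$ is a finite cover of $S$ by compact subsets of diameter less than one, let $G(\cF)$ be the graph on $\cF$ in which two members are adjacent if some edge of $G_S$ has one end in each.

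\begin{rem}\label{rem:cover}
We have $a_k(S)\le\chi_k(G(\cF))$. Furthermore, if $F$ is a finite graph with $F\not\to G_S$, then $F\not\to G(\cF)$ whenever the members of $\cF$ have sufficiently small diameters.
\end{rem}

\begin{proof}
The union of an independent set of $G(\cF)$ is compact and contains no two points at distance one, which gives the first statement. If $F\to G(\cF)$ and the members of $\cF$ have diameter less than $\eps$, then there is a map $V(F)\to S$ sending adjacent vertices to points at distance at least $1-2\eps$. If this happens for arbitrarily small $\eps$, then a limit of these maps is a homomorphism $F\to G_S$.
\end{proof}

\section{Multiple Borsuk numbers of sets in Euclidean $3$-space}\label{sec:bounds}

The main result of the paper is the next theorem.

\begin{thm}\label{thm:main}
Let $S\subset\R^3$ be a compact set of diameter one.
\begin{itemize}
\item[(1)] If $G_S$ contains no $K_4$, then $a_k(S)\le\lceil 7k/2\rceil$ for every $k\ge1$.
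\item[(2)] If $G_S$ contains no triangle, then $a_k(S)\le\lceil 29k/10\rceil$ for every $k\ge2$.
\item[(3)] If $G_S$ contains no odd cycle shorter than $2s+1$, where $s\ge1$, then $a_k(S)\le 2k+2\lceil k/s\rceil$ for every $k\ge1$.
\end{itemize}
There are finite sets attaining the bounds in {\rm(1)} and {\rm(2)} for all these values of $k$, and the bound in {\rm(3)} for all $k\le s$.
\end{thm}

In particular, Problem~1 of \cite{HL14} has an affirmative answer, and $a_{frac}(S)$ takes no value strictly between $7/2$ and $4$.

Let us call a finite simple graph \emph{admissible} if it can be embedded in the projective plane so that its non-contractible cycles are exactly its odd cycles. Swanepoel \cite{S08} proved that the diameter graph of a finite set in $\R^3$ is admissible. We extend his result as follows.

\begin{thm}\label{thm:cover}
For every $\eps>0$, the set $S$ has a finite cover $\cF$ by compact subsets of diameter less than $\eps$ such that $G(\cF)$ is admissible.
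\end{thm}

We postpone the proof to Section~\ref{sec:cover}, and recall two results on embedded graphs. By a \emph{quadrangulation} we mean a simple graph in the projective plane all of whose faces are bounded by $4$-cycles. The first result is Theorem~5.4 of \cite{GT97}, and the second one is from \cite{L81}.

\begin{thm}[Gimbel and Thomassen]\label{thm:GT}
A graph in the projective plane whose contractible cycles have length at least four is $3$-colorable if, and only if, it contains no non-bipartite quadrangulation.
\end{thm}

\begin{thm}[Lins]\label{thm:Lins}
If a graph is cellularly embedded in the projective plane with all faces of even length, then the length of its shortest non-contractible cycle equals the maximum number of edge-disjoint non-contractible cycles in its dual.
\end{thm}

A non-bipartite quadrangulation with $n$ vertices has $2n-2$ edges. Thus, by Euler's formula, if it is a subgraph of an admissible graph, then it is a quadrangulation also in the inherited embedding.

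The proof of Theorem~\ref{thm:main} is based on four lemmas. The first one is a quick consequence of Theorem~\ref{thm:GT}; for related criticality statements, see \cite{ES18} and \cite{LOR23}.

\begin{lem}\label{lem:K4}
If $G$ is admissible and contains no $K_4$, then $\chi_2(G)\le7$.
\end{lem}

\begin{proof}
Let $G$ be a counterexample that is minimal under inclusion. It is not $3$-colorable, so it contains a non-bipartite quadrangulation. Let $Q$ be any such subgraph. The part of $G$ in a closed face of $Q$ is bipartite, and hence it retracts onto the boundary $4$-cycle: send each inner vertex to a boundary vertex of its own class. Thus $G\to Q$, and $G=Q$ by minimality. By Theorem~\ref{thm:GT}, every proper subgraph of $G$ is therefore $3$-colorable.

As $G$ is not complete, it has two nonadjacent vertices $v,w$. The three color classes of $G-v$, the three color classes of $G-w$, and $\{v,w\}$ cover every vertex twice; a contradiction.
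\end{proof}

A \emph{simple arrangement of pseudolines} is a finite family $\cL$ of non-contractible simple closed curves in the projective plane such that any two meet exactly once, where they cross, and no three have a common point. For any system $\cL$ of closed curves in general position, let $T(\cL)$ be the graph whose vertices are the components of the complement, called \emph{cells}, and whose edges join the cells on the two sides of an arc.

The next lemma is proved by a standard uncrossing argument. Theorem~\ref{thm:Lins} was applied to odd cycles in \cite{ES18}, and an analogous reduction for face-width is due to Randby \cite{R97}.

\begin{lem}\label{lem:lines}
Let $g\ge3$ be odd. If $G$ is admissible and has no odd cycle shorter than $g$, then $G\to T(\cL)$ for some simple arrangement $\cL$ of $g$ pseudolines.
\end{lem}

\begin{proof}
Any two odd cycles of $G$ meet, and a bipartite component can be mapped to an edge. Hence we may assume that $G$ is connected and not bipartite. Then its embedding is cellular, with even faces. By Theorem~\ref{thm:Lins}, the edges of the dual can be decomposed into cycles, at least $g$ of which are non-contractible. Perturbing these cycles near the dual vertices, we obtain a system $\cL$ of closed curves in general position that crosses each edge of $G$ exactly once. Thus $G\to T(\cL)$. Since $\cL$ crosses an odd cycle an odd number of times, the number of its non-contractible curves is odd.

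Smoothing a crossing, in either of the two ways, preserves this parity. It also preserves the relation $G\to T(\cL)$, as its effect is to merge two opposite cells. Among the systems obtained by smoothings and having at least $g$ non-contractible curves, let $\cL$ have the fewest crossings.

No curve of $\cL$ crosses itself, since one of the two smoothings would leave a single curve of the same type. No contractible curve crosses another curve, since a smoothing would merge them into a curve of the type of the latter. There are exactly $g$ non-contractible curves, since otherwise there are at least $g+2$, and we could merge two. Suppose that two of them cross twice, and let two crossings divide them into the arcs $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$. For a suitable numbering, both $\alpha_1\cup\beta_1$ and $\alpha_2\cup\beta_2$ are non-contractible. These curves arise by smoothing the two crossings, which contradicts minimality.

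Hence $\cL$ consists of a simple arrangement of $g$ pseudolines and of disjoint circles inside its cells. An innermost circle encloses a vertex of degree one of $T(\cL)$, which can be mapped to another neighbor of its neighbor. In this way we remove the circles one by one.
\end{proof}

In the next proof we map $T(\cL)$ to a grid graph considered by Esperet and Stehl\'ik \cite{ES18}. The color sets are those in the known description of the $4$-chromatic Schrijver graphs (cf.\ \cite{ST19}).

\begin{lem}\label{lem:grid}
If $\cL$ is a simple arrangement of $2k+1$ pseudolines, then $\chi_k(T(\cL))\le2k+2$.
\end{lem}

\begin{proof}
Cut the projective plane along one pseudoline $\ell$. The others become pairwise crossing chords of a disk, and we number them so that their ends follow in the cyclic order $1,\dots,2k,1,\dots,2k$. Fix a boundary cell lying between an end of chord $2k$ and the next end of chord $1$. Label a cell $(i,j)$ if it is separated from the fixed cell by $i$ of the first $k$ chords and by $j$ of the last $k$ chords. Crossing a chord changes one coordinate by one. The labels on the two sides of an arc of $\ell$ are either $(i,0)$ and $(k-i,k)$, or $(0,j)$ and $(k,k-j)$.

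For $c\in\Z_{2k+2}$, let $\|c\|$ be the cyclic distance of $c$ from $0$. With congruences taken modulo $2$, set
\[
D_i=\{c:\|c\|\le i-1,\ c\equiv i-1\}\cup\{c:\|c\|\ge i+2,\ c\equiv i\},\qquad 0\le i\le k.
\]
This set has $i+(k-i)=k$ elements. Give the colors $D_i+j$ to the cells labeled $(i,j)$. The set $D_i$ is disjoint from $D_i\pm1$ and from $D_{i+1}$, which takes care of the chords. Since $D_{k-i}+(k+1)=D_i$, the colors of $(k-i,k)$ form the set $D_i-1$, and so they differ from those of $(i,0)$. Finally, the colors of $(0,j)$ have the parity of $j$, and those of $(k,k-j)$ have the opposite parity.
\end{proof}

The \emph{Gr\"otzsch graph} $M_{11}$ has the vertices $z$, $u_i$ and $v_i$, where $i\in\Z_5$, and the edges $zu_i$, $u_iv_{i\pm2}$ and $v_iv_{i\pm2}$. Its fractional chromatic number is known to be $29/10$ \cite{LPU95}, and multiple colorings of Mycielskians were studied in \cite{LLZ10}. We include the computation that we need.

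\begin{lem}\label{lem:Grotzsch}
For every $k\ge2$, we have $\chi_k(M_{11})=\lceil 29k/10\rceil$.
\end{lem}

\begin{proof}
The maximal independent sets are $U=\{u_0,\dots,u_4\}$ and
\[
P_i=\{z,v_i,v_{i+1}\},\quad Q_i=\{v_i,v_{i+1},u_i,u_{i+1}\},\quad O_i=\{v_i,u_{i-1},u_i,u_{i+1}\}.
\]
Give weight $4$ to $z$, weight $2$ to each $u_i$ and weight $3$ to each $v_i$. The total is $29$, and no independent set weighs more than $10$. This proves the lower bound. The following multiplicities give $k$-fold covers for four values of $k$.
\[
\begin{array}{c|cccc|c}
k&P_0,\dots,P_4&Q_0,\dots,Q_4&U&O_0&\text{total}\\\hline
2&0,1,0,1,0&1,0,1,0,1&1&0&6\\
3&1,0,1,0,1&1,1,1,1,1&1&0&9\\
10&2,2,2,2,2&3,3,3,3,3&4&0&29\\
11&2,3,1,3,2&3,3,4,3,3&4&1&32
\end{array}
\]
Every $k\ge2$ is a sum of $\lfloor k/10\rfloor$ terms from $\{10,11\}$ and some terms from $\{2,3\}$. Thus $\chi_k(M_{11})\le3k-\lfloor k/10\rfloor=\lceil29k/10\rceil$.
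\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cover} and Remark~\ref{rem:cover}, applied with $F=K_4$ or with odd cycles, it suffices to prove the bounds for $\chi_k(G)$, where $G$ is an admissible graph satisfying the same hypothesis as $G_S$.

In (3), Lemmas~\ref{lem:lines} and~\ref{lem:grid} give $\chi_k(G)\le2k+2$ for $k\le s$, and the rest follows by subadditivity. In particular, $\chi_1(G)\le4$ for every admissible graph, which together with Lemma~\ref{lem:K4} yields (1).

Up to isomorphism, the only simple arrangement of five pseudolines is formed by the sidelines of a regular pentagon (cf.\ \cite{G72}). Its cells are a pentagon, five triangles and five quadrangles. They are adjacent as the vertices $z$, $u_i$ and $v_i$ of $M_{11}$, respectively. Hence (2) follows from Lemmas~\ref{lem:lines} and~\ref{lem:Grotzsch}.

We turn to sharpness. Let $v_0,\dots,v_4$ be the consecutive vertices of a regular pentagon of diameter one, centered at the origin in a horizontal plane. Adding a point at distance one from all of them, we get a set whose diameter graph is $K_4$-free, and for which $a_k=k+\chi_k(C_5)=\lceil7k/2\rceil$.

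Next, for a small $\lambda>0$, lift the points $\lambda v_i$ vertically to points $u_i$ with $|u_i-v_{i\pm2}|=1$. Let $z$ be the point of the vertical axis, below them, with $|z-u_i|=1$. All other distances among these eleven points, except for the diagonals $v_iv_{i\pm2}$, are less than one. Thus their diameter graph is $M_{11}$.

Finally, consider the generalized Mycielskian $\mu_{s-1}(C_{2s+1})$, which consists of $s$ layers of $2s+1$ vertices and an apex. Its shortest odd cycle has length $2s+1$, it is $4$-chromatic, and by Theorem~8 of \cite{HL14} it is the diameter graph of a finite set. By Theorem~\ref{thm:four} below, this set satisfies $a_k\ge2k+2$ for every $k$.
\end{proof}

Dam\'asdi \cite{D26} recently proved that every non-bipartite quadrangulation is the diameter graph of a finite set in $\R^3$. With his result, the extremal problem in (3) becomes a finite one for all values of the parameters.

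\begin{cor}\label{cor:exact}
For any $k,s\ge1$, the maximum of $a_k(S)$ over the sets $S$ with no odd cycle shorter than $2s+1$ in $G_S$ equals the maximum of $\chi_k(T(\cL))$ over the simple arrangements $\cL$ of $2s+1$ pseudolines.
\end{cor}

\begin{proof}
One inequality follows from Theorem~\ref{thm:cover}, Remark~\ref{rem:cover} and Lemma~\ref{lem:lines}. For the other, note that $T(\cL)$ is a non-bipartite quadrangulation, and that each of its odd cycles crosses all the pseudolines.
\end{proof}

\section{Sets with Borsuk number four}\label{sec:four}

By Boltyanskii's theorem \cite{B70}, a planar set has Borsuk number three exactly when it lies in a unique body of constant width of the same diameter. The regular tetrahedron shows that uniqueness is not the right condition in $\R^3$. By \cite{LOR23}, a finite set of diameter one has Borsuk number four exactly when it contains the vertex set of a Reuleaux polyhedron of the same diameter. We give a criterion that applies to all compact sets.

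Call a pair $(A,B)$ of nonempty subsets of $S$ \emph{diametral} if $|a-b|=1$ for all $a\in A$ and $b\in B$.

\begin{thm}\label{thm:four}
For a compact set $S\subset\R^3$ of diameter one, the following are equivalent.
\begin{itemize}
\item[(1)] $a(S)=4$.
\item[(2)] Every vector of $\R^3$ lies in the positive hull of $A-B$ for some diametral pair $(A,B)$.
\item[(3)] $a_k(S)\ge2k+2$ for every $k$.
\end{itemize}
\end{thm}

By Carath\'eodory's theorem, applied to the vectors $(a,1)$ and $(-b,-1)$ in $\R^4$, pairs with $|A|+|B|\le4$ suffice in (2). So the condition is that the cones spanned by the $4$-cycles of $G_S$ and by its stars with at most three edges cover the space.

For a probability measure $\mu$ on $S$, let $\bar\mu$ be its barycenter and $V(\mu)=\int|a-\bar\mu|^2\,d\mu(a)$. By Jung's theorem, $V(\mu)\le3/8$. For any two such measures,
\begin{equation}\label{eq:variance}
|\bar\mu-\bar\nu|^2+V(\mu)+V(\nu)=\iint|a-b|^2\,d\mu(a)\,d\nu(b)\le1,
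\end{equation}
with equality exactly when their supports form a diametral pair. Let $\cB$ be the set of the pairs $(\mu,\nu)$ with equality; it is compact in the weak topology. We call $|\bar\mu-\bar\nu|$ the \emph{length} of such a pair, and note that it is at least $1/2$. For $u\in\Sp$, let $\cB(u)$ consist of the pairs in $\cB$ for which $\bar\mu-\bar\nu$ is a positive multiple of $u$. Then (2) says that no $\cB(u)$ is empty.

\begin{lem}\label{lem:pairs}
Let $(\mu,\nu),(\mu',\nu')\in\cB(u)$ have lengths $t\le t'$. If $t=t'$, then all their convex combinations belong to $\cB(u)$. If $\mu$ is a point mass, then $\mu'=\mu$.
\end{lem}

\begin{proof}
Define $r,r'>0$ by $r^2=1-V(\mu)-V(\nu')$ and $r'^2=1-V(\mu')-V(\nu)$. Then $r^2+r'^2=t^2+t'^2$, and by \eqref{eq:variance},
\[
t+t'\le|\bar\mu-\bar\nu'|+|\bar\mu'-\bar\nu|\le r+r'.
\]
Hence $r,r'\in[t,t']$. If $t=t'$, then equality holds throughout. Thus $(\mu,\nu')$ and $(\mu',\nu)$ belong to $\cB$, which proves the first claim.

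If $\mu$ is concentrated at $p$, then $r'\ge t$ gives $V(\mu')=0$, so $\mu'$ is concentrated at a point $p'$. Integrating $|p'-b|^2\le|p-b|^2$ with respect to $\nu$, we get $|p-p'|^2\le2t\langle p-p',u\rangle$. Similarly, $|p-p'|^2\le2t'\langle p'-p,u\rangle$. Thus $p=p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Since $a(S)\le4$, (3) implies (1).

Assume (1), and fix $e\in\Sp$. Take a cover $\cF$ as in Theorem~\ref{thm:cover}. By Remark~\ref{rem:cover} and Theorem~\ref{thm:GT}, the graph $G(\cF)$ contains a non-bipartite quadrangulation $Q$. Choose a point $p_v$ in each member $v\in V(Q)$. The lift of $Q$ to $\Sp$ is bipartite, and each $v$ has a red copy and an antipodal blue copy. Cut every face of the lift along its blue diagonal, and let $E_v$ be the union of the closed triangles at the red copy of $v$. These sets cover $\Sp$, and $E_v$ meets $-E_w$ only if $v$ and $w$ are adjacent.

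Take a continuous partition of unity $(\lambda_v)$ whose supports have the same property, and let $\mu_u$ put mass $\lambda_v(u)$ at $p_v$. By the Borsuk--Ulam theorem, $\bar\mu_u-\bar\mu_{-u}$ is a multiple of $e$ for some $u$. All distances between the supports of $\mu_u$ and $\mu_{-u}$ are at least $1-2\eps$. Letting $\eps\to0$ along a suitable sequence, we obtain a pair in $\cB(e)\cup\cB(-e)$. As we may swap its members, (2) follows.

Assume now (2). Let $t(u)$ be the least length of a pair in $\cB(u)$, and let $t^+(u)=\limsup_{u'\to u}t(u')$, where $u'=u$ is allowed. Let $\Phi(u)$ consist of the pairs in $\cB(u)$ of length at most $t^+(u)$. These sets are nonempty, and $\Phi(-u)$ is obtained from $\Phi(u)$ by swapping. Since $t^+$ is upper semicontinuous, the graph of $\Phi$ is closed.

We show that $\Phi(u)$ is convex. Let $(\mu,\nu)\in\cB(u)$ have length $t(u)$ and supports $A,B$. If one of the two measures is a point mass, then by Lemma~\ref{lem:pairs} it is shared by all pairs in $\cB(u)$, and convexity follows. Otherwise, choose $a_1\ne a_2$ in $A$ and $b_1\ne b_2$ in $B$. The vectors $a_1-a_2$, $b_1-b_2$ and $a_1+a_2-b_1-b_2$ are nonzero and pairwise orthogonal. Hence the set $\conv A-\conv B$ is either $3$-dimensional, or it is $2$-dimensional and its plane misses the origin. It contains $t(u)u$ in its relative interior, so every ray from the origin in a direction close to $u$ meets it close to $t(u)u$. Thus $t^+(u)=t(u)$, and Lemma~\ref{lem:pairs} applies again.

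Consider a $k$-fold cover of $S$ by $m$ sets of diameter less than one. Choose continuous functions $f_1,\dots,f_m:S\to[0,1]$, equal to $1$ on the respective sets, whose supports have diameter less than one. Let $\Psi(u)\subset\R^2$ be the image of $\Phi(u)$ under the map
\[
(\mu,\nu)\mapsto\Bigl(\int f_i\,d\mu-\int f_i\,d\nu\Bigr)_{i=1,2}.
\]
Then $\Psi$ has a compact graph and nonempty convex values, and $\Psi(-u)=-\Psi(u)$. Some $\Psi(u)$ contains the origin. Indeed, otherwise separation and a partition of unity give a continuous map $\omega:\Sp\to\R^2$ such that $\omega(u)$ has a positive inner product with all of $\Psi(u)$. Then $\omega(u)-\omega(-u)$ never vanishes, contrary to the Borsuk--Ulam theorem.

Take a pair $(\mu,\nu)\in\cB$ that is mapped to the origin. For every $i$, at most one of $\int f_i\,d\mu$ and $\int f_i\,d\nu$ is nonzero, and so for $i=1,2$ both vanish. Therefore
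\[
2k\le\sum_{i=1}^m\Bigl(\int f_i\,d\mu+\int f_i\,d\nu\Bigr)\le m-2.\qedhere
\]
\end{proof}

Combining Theorems~\ref{thm:main} and~\ref{thm:four}, we obtain exact values.

\begin{cor}
If $a(S)=4$ and $G_S$ has no odd cycle shorter than $2k+1$, then $a_k(S)=2k+2$. In particular, this holds for every $k$ if $S$ is a body of constant width with no odd cycle of diameters.
\end{cor}

For smooth bodies of constant width, this is the $3$-dimensional case of Theorem~4 of \cite{HL14}.

\section{Fine covers of bodies of constant width}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. For the basic properties of bodies of constant width, see \cite{MMO19}. The set $S$ lies in a convex body $K$ of constant width one, and subgraphs of admissible graphs are admissible. Hence it is enough to cover $K$. We fix $0<\eps<1$, and construct a cover by sets of diameter less than $4\eps$.

The body $K$ is strictly convex. If $h$ is its support function, then $x(u)=\nabla h(u)$ is the point of $\bd K$ with outer normal $u$. For $u\in\Sp$ we have $x(u)-x(-u)=u$, and the pairs $\{x(u),x(-u)\}$ are exactly the edges of $G_K$. The inequality $|x(u')-x(-u)|\le1$ can be written as
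\begin{equation}\label{eq:mono}
|x(u)-x(u')|^2\le2\langle x(u)-x(u'),u\rangle .
\end{equation}
Adding the same inequality with $u$ and $u'$ interchanged, we see that $x$ is Lipschitz on $\Sp$.

We call the sets $x^{-1}(p)\subset\Sp$, where $p\in\bd K$, \emph{fibers}. They are compact and spherically convex, and each lies in an open hemisphere. Swanepoel \cite{S08} draws a finite diameter graph inside similar sets and their antipodes, and the next lemma is a form of his observation that these do not cross.

\begin{lem}\label{lem:fiber}
If $u$ is an inner point of a great circle arc contained in a fiber, then the fiber of $-u$ is $\{-u\}$.
\end{lem}

\begin{proof}
Write $u=\lambda_1u_1+\lambda_2u_2$, where $u_1,u_2$ lie in the fiber of $u$, $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2>1$. If $x(-u')=x(-u)$, then $x(u_i)-x(u')=u-u'$. Applying \eqref{eq:mono} to $u_i$ and $u'$, we obtain
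\[
(\lambda_1+\lambda_2)|u-u'|^2\le2\langle u-u',u\rangle=|u-u'|^2 .
\]
Thus $u'=u$.
\end{proof}

Next, we cut $\bd K$ into small parts by generic planes.

\begin{lem}\label{lem:walls}
There are simple closed curves $W_1,\dots,W_m\subset\Sp$ with the following properties, where $W=\bigcup_iW_i$ and $X=W\cap(-W)$.
\begin{itemize}
\item[(a)] Each $W_i$ is a union of fibers. If $Z\subset\Sp\setminus W$ is connected, then $\diam x(Z)<\eps$.
\item[(b)] Any two of the $2m$ curves $\pm W_i$ meet in finitely many points, and cross at each of them. No three have a common point.
\item[(c)] Each fiber in $W_i$ is a Hausdorff limit of fibers from either side of $W_i$.
\item[(d)] If the fiber of $u\in X$ is not a single point, then it is an arc with $u$ as an inner point.
\end{itemize}
\end{lem}

\begin{proof}
By strict convexity and compactness, $\bd K$ is covered by finitely many caps $\{p\in\bd K:\langle p,e_i\rangle>t_i\}$ of diameter less than $\eps$. This remains true when each $t_i$ varies in a suitable open interval. Set $f_i(u)=\langle x(u),e_i\rangle$ and $W_i=\{u\in\Sp:f_i(u)=t_i\}$. Then (a) holds, and $W_i\cap(-W_i)=\emptyset$. We show that almost every choice of $(t_1,\dots,t_m)$ has the other properties. For Rademacher's theorem and the area and coarea formulas, see \cite{EG92}.

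As $f_i$ is the derivative of the convex function $h$ in the direction $e_i$, it is nondecreasing along every meridian from $-e_i$ to $e_i$. Hence $W_i$ meets each meridian in a point or in an arc. At an inner point of such an arc where $\nabla h$ is differentiable, the Hessian $A$ of $h$ is positive semidefinite and $\langle Ae_i,e_i\rangle=0$. Thus $\nabla f_i=Ae_i=0$ there. By the coarea formula, for almost every $t_i$ the points of $W_i$ where $\nabla h$ is not differentiable or $\nabla f_i=0$ form a set of zero length. Then $W_i$ is compact and meets each meridian exactly once, so it is a simple closed curve.

For $i\neq j$, apply the area formula to the Lipschitz maps $u\mapsto(f_i(u),f_j(\pm u))$. Almost every value has finitely many preimages, and at each of them the differential exists and is invertible. Near such a point all four sign patterns of $f_i(u)-t_i$ and $f_j(\pm u)-t_j$ occur, so the two curves cross. A Lipschitz image of $\Sp$ in $\R^3$ has measure zero, which excludes triple points. This proves (b).

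Fix a countable base of the space of nonempty compact subsets of $\Sp$. For a basic open set $O$, consider the set of the values that $f_i$ takes on fibers belonging to $O$. Only countably many points of this subset of $\R$ are isolated in it from the left or from the right. If $t_i$ avoids these points for all $O$, then (c) holds.

Finally, a simple closed curve $W_i$ contains only countably many nontrivial fibers, and these are arcs. For fixed $t_i$ and $j\ne i$, only countably many values of $t_j$ make $-W_j$ pass through one of their endpoints. The set of the excluded pairs $(t_i,t_j)$ is analytic, hence measurable, and (d) follows from Fubini's theorem.
\end{proof}

We use these curves to paint the sphere red and blue.

\begin{lem}\label{lem:regions}
There are disjoint sets $R_1,\dots,R_n\subset\Sp$ with union $R$, and an admissible graph $H$ on $\{1,\dots,n\}$, such that $\Sp$ is the disjoint union of $R$, $-R$ and $X$, and the following hold.
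\begin{itemize}
\item[(i)] $X\subset\overline R$, and $\diam x(\overline{R_v})\le2\eps$ for every $v$.
\item[(ii)] A fiber that meets $R_v$ meets no $\overline{R_w}$ with $w\ne v$.
\item[(iii)] If the fiber of $u\in X$ meets $\overline{R_v}$, then $u\in\overline{R_v}$.
\item[(iv)] If $\overline{R_v}$ meets $-\overline{R_w}$, then $vw$ is an edge of $H$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: the construction.} Call the finitely many components of $(-W)\setminus X$ \emph{branches}. A \emph{chord} is a great circle arc that lies in a fiber disjoint from $W$, and meets $-W$ exactly in its two endpoints. For each pair of distinct branches that is joined by some chord, select one such chord. Let $\Sigma$ be the union of $-W$ and the selected chords.

By Lemma~\ref{lem:fiber}, every point of $(-\Sigma)\setminus W$ is a fiber by itself. Hence $-\Sigma$ is a union of fibers, and it meets no chord. It follows that $\Sigma\cap(-\Sigma)=X$, and that $\Gamma=\Sigma\cup(-\Sigma)$ is a finite graph drawn on $\Sp$. By (a), no face of $\Gamma$ contains antipodal points. From each antipodal pair of faces, choose one to be red. Let $R$ be the union of $\Sigma\setminus X$ and the open red faces, and let $R_1,\dots,R_n$ be the components of $R$. Then $R$, $-R$ and $X$ partition $\Sp$. Since $R$ misses $W$, (i) holds, even with $\eps$ in place of $2\eps$.

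\emph{Step 2: property {\rm(ii)}.} A fiber $N$ that meets $R$ is disjoint from $-\Sigma$, and each $R_w$ is relatively closed in $\Sp\setminus(-\Sigma)$. So we need to show that $N$ meets only one component of $R$. This is clear if $N$ lies in a face. Otherwise, if $N$ meets a red face, then it meets its boundary, and if it meets a chord, then it contains that chord. Thus every component met by $N$ contains a point of $N\cap(-W)$.

Suppose that two such points lie in different components. On the great circle arc joining them, take a closest pair of points of $-W$ lying in different components. They are the ends of a chord. Hence their branches are joined by a selected chord; a contradiction.

\emph{Step 3: the graph $H$.} Join $v$ and $w$ if $\overline{R_v}$ meets $-\overline{R_w}$. There are no loops, as $\diam x(\overline{R_v})<1$.

Take a centrally symmetric triangulation of $\Sp$ in which $\Gamma$ and $X$ are subcomplexes. Let $J$ be the incidence graph of its open simplices other than the points of $X$, drawn in the barycentric subdivision. Each set $\pm R_v$ spans a connected subgraph of $J$. If $\overline{R_v}$ and $-\overline{R_w}$ have a common point outside $X$, then this point belongs to $R_v$ or to $-R_w$, and so $J$ has an edge between these two sets.

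Near a point of $X$, the graph $\Gamma$ consists of two crossing curves. Of the four arcs leaving the point, two opposite ones lie in $R$ and the other two in $-R$. If this point belongs to $\overline{R_v}$ and $-\overline{R_w}$, then $R_v$ and $-R_w$ contain two consecutive arcs, and one of them contains the sector in between. Again, $J$ has an edge between them.

Contract the sets $\pm R_v$ in $J$ symmetrically, and delete the superfluous edges. We obtain a centrally symmetric drawing of the bipartite double cover of $H$, in which the two copies of each vertex are antipodal. Therefore $H$ is admissible.

\emph{Step 4: a weaker form of {\rm(iii)}.} Let the fiber $N$ of $u\in X$ be an arc of $W_i$, and let $u'$ be an inner point of $N$ with $u'\in\overline{R_v}$. We show that $u\in\overline{R_v}$.

By (a) and (b), no other $W_j$ meets $N$. By Lemma~\ref{lem:fiber}, $-u'$ lies on no chord. Hence near $u'$ the graph $\Gamma$ consists of $N$ and, if $u'\in X$, of one curve crossing $N$. Accordingly, on one side of $W_i$ the set $R_v$ contains either a half-neighborhood of $u'$, or an arc of $-W$ leaving $u'$.

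By (c), on this side there are fibers converging to $N$, and by convexity they contain arcs converging to $N$. By (d), $u$ is also an inner point of $N$. Thus these arcs eventually meet both $R_v$ and the branch leaving $u$ on this side. By (ii), this branch lies in $R_v$, and so $u\in\overline{R_v}$.

\emph{Step 5: a correction near the endpoints.} Let $Y$ be the finite set of the endpoints of the nontrivial fibers that meet $X$. By (d), $Y\subset W\setminus X\subset-R$, and so $-Y\subset R$ is disjoint from $W$. Let $\Delta$ be the union of the closed caps of a small radius $\tau$ centered at the points of $Y$. Replace each $R_v$ by the union $R_v'$ of $R_v\setminus\Delta$ and those caps of $-\Delta$ whose centers lie in $R_v$. We keep the graph $H$.

For small $\tau$, the sets $R'=\bigcup_vR_v'$, $-R'$ and $X$ partition $\Sp$. Since $R'_v$ lies in the $\tau$-neighborhood of $R_v$, (i) and (iv) remain true. If $y\in R_v$ is the center of a cap of $-\Delta$, then $x(y)\notin x(\overline{R_w})$ for all $w\ne v$. By the continuity of $x$, (ii) remains true as well, and the sets $R'_v$ are disjoint. Finally, a nontrivial fiber meeting $X$ misses $-\Delta$, and its endpoints are now outside $\overline{R'}$. As nothing has changed near $X$, Step~4 yields (iii).
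\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
With the sets of Lemma~\ref{lem:regions}, let $A_v=x(\overline{R_v})$ and $M=\bigcup_vA_v$. We first show that
\begin{equation}\label{eq:proper}
x(u)\in A_v\ \text{ and }\ x(-u)\in A_w\quad\text{imply}\quad vw\in E(H).
\end{equation}
For $u\in X$ this follows from (iii) and (iv). Otherwise we may assume, by symmetry, that $-u\in R$, and then $-u\in R_w$ by (ii). Move from $u$ along an arc in its fiber until the first point $u'$ of $\overline{R_v}$. By (ii) and (iii), the points before $u'$ are in neither $R$ nor $X$, so they are in $-R$. By (ii), the sets $-R_1,\dots,-R_n$ are relatively closed in $-R$, and thus all these points are in $-R_w$. Hence $u'\in\overline{R_v}\cap(-\overline{R_w})$, and (iv) gives \eqref{eq:proper}.

It remains to cover $K\setminus M$. The fiber of a point of $(\bd K)\setminus M$ lies in $-R$, and, being connected, in a single set $-R_w$. Let $P_w$ be the set of the points of $(\bd K)\setminus M$ whose fiber lies in $-R_w$. By (ii), every neighbor in $G_K$ of a point of $P_w$ belongs to $A_w$ and to no other $A_v$. Each point of $\overline{P_w}$ has a neighbor in $A_w$. Thus, by \eqref{eq:proper}, $A_v$ meets $\overline{P_w}$ only if $vw\in E(H)$.

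Choose $0<\delta<\eps$ smaller than all the positive numbers among the distances $\dist(A_v,\overline{P_w})$, and set
\[
A_v'=\{p\in K:\dist(p,A_v)=\dist(p,M)\le\delta\},\qquad L=\{p\in K:\dist(p,M)\ge\delta\}.
\]
These compact sets cover $K$, and we have $A_v'\cap M=A_v$ and $\diam A'_v<4\eps$. The sets $L\cap P_w=L\cap\overline{P_w}$ are compact and pairwise disjoint. Cover $L$ by finitely many compact subsets of diameter less than $\eps$, each meeting at most one $P_w$. Let $\cF$ consist of these subsets and the sets $A'_v$.

An edge of $G_K$ with both ends in $M$ gives rise only to edges of $H$, by \eqref{eq:proper}. Any other edge has an end $p$ in some $P_w$, and its other end belongs to no member of $\cF$ except $A_w'$. If $p\in A_v'$, then $vw\in E(H)$ by the choice of $\delta$. If $p$ lies in one of the chosen subsets of $L$, then $A_w'$ is the only neighbor of this subset. Hence $G(\cF)$ arises from a subgraph of $H$ by adding vertices of degree at most one, and so it is admissible.
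\end{proof}

\section{An additional remark}\label{sec:remark}

Theorem~\ref{thm:main} gives the maximum in Corollary~\ref{cor:exact} explicitly if $s\le2$ or $k\le s$. For the remaining values we have no closed formula. Let $\phi(s)$ be the largest fractional Borsuk number of a set with no odd cycle shorter than $2s+1$ in its diameter graph. Then
\[
2+\frac{1}{s\bigl(1-(1+1/s)^{-s}\bigr)}\le\phi(s)\le2+\frac2s .
\]
The upper bound comes from Theorem~\ref{thm:main}. The lower bound is the fractional chromatic number of $\mu_{s-1}(C_{2s+1})$, by a formula of Tardif \cite{T01}. Thus $\phi(s)-2$ has order $1/s$. The lower bound is exact for $s=1$ and $s=2$, where it equals $4$ and $29/10$.

\begin{prob}
Is the lower bound equal to $\phi(s)$ for every $s$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{B70} V. G. Boltyanskii, \emph{On the partition of plane figures into parts of smaller diameter} (in Russian), Colloq. Math. \textbf{21} (1970), 253--263.

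\bibitem{B33} K. Borsuk, \emph{Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are}, Fund. Math. \textbf{20} (1933), 177--190.

\bibitem{D26} G. Dam\'asdi, \emph{Geometric realizations with strong self-duality, Part II: Diameter graphs, Reuleaux polyhedra, and thrackles}, arXiv:2610.06340.

\bibitem{E55} H. G. Eggleston, \emph{Covering a three-dimensional set with sets of smaller diameter}, J. London Math. Soc. \textbf{30} (1955), 11--24.

\bibitem{ES18} L. Esperet and M. Stehl\'ik, \emph{The width of quadrangulations of the projective plane}, arXiv:1509.07716.

\bibitem{EG92} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{GT97} J. Gimbel and C. Thomassen, \emph{Coloring graphs with fixed genus and girth}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4555--4564.

\bibitem{G72} B. Gr\"unbaum, \emph{Arrangements and Spreads}, Amer. Math. Soc., 1972.

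\bibitem{HL14} M. Hujter and Z. L\'angi, \emph{On the multiple Borsuk numbers of sets}, Israel J. Math. \textbf{199} (2014), 219--239; arXiv:1206.0892.

\bibitem{KK93} J. Kahn and G. Kalai, \emph{A counterexample to Borsuk's conjecture}, Bull. Amer. Math. Soc. \textbf{29} (1993), 60--62.

\bibitem{LN17} Z. L\'angi and M. Nasz\'odi, \emph{On multiple Borsuk numbers in normed spaces}, arXiv:1311.3193.

\bibitem{LPU95} M. Larsen, J. Propp and D. Ullman, \emph{The fractional chromatic number of Mycielski's graphs}, J. Graph Theory \textbf{19} (1995), 411--416.

\bibitem{LLZ10} W. Lin, D. D.-F. Liu and X. Zhu, \emph{Multi-coloring the Mycielskian of graphs}, J. Graph Theory \textbf{63} (2010), 311--323.

\bibitem{L81} S. Lins, \emph{A minimax theorem on circuits in projective graphs}, J. Combin. Theory Ser. B \textbf{30} (1981), 253--262.

\bibitem{LOR23} G. L\'opez-Campos, D. Oliveros and J. L. Ram\'irez Alfons\'in, \emph{Borsuk and V\'azsonyi problems through Reuleaux polyhedra}, arXiv:2308.03889.

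\bibitem{MMO19} H. Martini, L. Montejano and D. Oliveros, \emph{Bodies of Constant Width}, Birkh\"auser, 2019.

\bibitem{R97} S. P. Randby, \emph{Minimal embeddings in the projective plane}, J. Graph Theory \textbf{25} (1997), 153--163.

\bibitem{ST19} G. Simonyi and G. Tardos, \emph{On $4$-chromatic Schrijver graphs: their structure, non-$3$-colorability, and critical edges}, arXiv:1912.03724.

\bibitem{S08} K. J. Swanepoel, \emph{A new proof of V\'azsonyi's conjecture}, J. Combin. Theory Ser. A \textbf{115} (2008), 888--892.

\bibitem{T01} C. Tardif, \emph{Fractional chromatic numbers of cones over graphs}, J. Graph Theory \textbf{38} (2001), 87--94.

\end{thebibliography}

\end{document}
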